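\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}

\begin{document}

\title{Large First Eigenvalues of K\"ahler Metrics\\
on a Fixed Complex Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first positive eigenvalue $\lambda_1$ of the Laplacian is bounded in
each K\"ahler class. We ask whether it stays bounded when only the complex
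structure and the volume are fixed. We show that every projective manifold
of dimension $n\geq2$ has a smooth birational model on which $\lambda_1$ is
unbounded. We also show that $\lambda_1$ is unbounded on every compact
K\"ahler manifold of dimension $n\geq 2$ whose Albanese map is generically
finite and not surjective. Among the submanifolds of complex tori of
dimension $n\geq2$, a bound holds exactly for the translates of subtori.
\end{abstract}

\section{Introduction and Main Results}

This paper is about upper bounds for $\lambda_1$ in terms of the volume.
We first recall what is known. On surfaces such a bound always exists.

\begin{theorem}[\cite{hersch,yy}]
\label{thm:yy}
Every Riemannian metric on a closed orientable surface of genus $\gamma$
satisfies $\lambda_1\cdot\mathrm{Area}\leq 8\pi(\gamma+1)$.
\end{theorem}

\noindent Berger~\cite{berger} asked for an analogue in higher dimensions.
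There is none for general metrics.

\begin{theorem}[\cite{cd}]
\label{thm:cd}
A closed connected manifold of real dimension $\geq3$ carries metrics of
volume one with arbitrarily large $\lambda_1$.
\end{theorem}

Compatibility with a fixed symplectic form does not restore the bound.
This was shown for certain products by Polterovich~\cite{pol} and
Mangoubi~\cite{man}, and for all closed symplectic manifolds of dimension
$\geq4$ by Buhovsky~\cite{buh}. For K\"ahler metrics the situation is
different.

\begin{theorem}[\cite{bly}]
\label{thm:bly}
On a projective manifold, $\lambda_1$ is bounded on the set of K\"ahler
metrics in any given K\"ahler class.
\end{theorem}

\noindent Kokarev~\cite{kok} treated the higher eigenvalues, and Yuan has
recently removed the projectivity assumption (see \cite[(2.2)]{med}).

These bounds depend on the class. For a compact connected K\"ahler manifold
$X$ of complex dimension $n$, put
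$$\Lambda(X)=\sup_\omega\ \lambda_1(\omega)\,\Vol(X,\omega)^{1/n},$$
where $\omega$ runs over \emph{all} K\"ahler forms on the complex manifold
$X$. Berger's problem now takes the following form.

\begin{question}
\label{q:main}
Is $\Lambda(X)$ finite?
\end{question}

The answer is yes for $n=1$, by Theorem~\ref{thm:yy}, and for $\PP^n$, by
Theorem~\ref{thm:bly}. Narita~\cite{nar} studied the critical points of this
variational problem. Medvedev~\cite{med} studied how the supremum within a
class depends on the class. He showed that the normalized supremum tends to
\emph{zero} when the class degenerates along a holomorphic fibration over a
projective base, and when a split class degenerates on a product of curves.

Our first result is a K\"ahler version of Theorem~\ref{thm:cd}. It gives a
negative answer to Question~\ref{q:main} in every birational class of
dimension $\geq2$.

\begin{theorem}
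\label{thm:bir}
Let $X$ be a connected projective manifold of dimension $n\geq2$. There is a
manifold $X'$, obtained from $X$ by finitely many blow-ups with smooth
centers, such that $\Lambda(X')=\infty$.
\end{theorem}

\noindent The complex manifold $X'$ is fixed, and only the metric varies. The
example of $\PP^n$ shows that the blow-ups cannot be omitted in general.

Our second result needs no blow-ups. Let $q(X)=b_1(X)/2$. Recall that $X$ has
\emph{maximal Albanese dimension} if its Albanese map is generically finite
onto its image. In that case $q(X)\geq n$.

\begin{theorem}
\label{thm:alb}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq2$ and of
maximal Albanese dimension. If $q(X)>n$, then $\Lambda(X)=\infty$.
\end{theorem}

The strict inequality is needed, as the following bound shows.

\begin{proposition}
\label{prop:tori}
A complex torus $X$ of dimension $n$ has $\Lambda(X)\leq 28\pi n$.
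\end{proposition}

The Albanese map of a submanifold of a torus is an embedding, and it is an
isomorphism when $q=n$. We obtain a complete answer for these manifolds.

\begin{corollary}
Let $X$ be a compact connected complex submanifold of a complex torus, with
$\dim X\geq2$. Then $\Lambda(X)<\infty$ if and only if $X$ is a translate of
a subtorus. In particular, a product of two or more curves of positive genus
has finite $\Lambda$ if and only if all the curves are elliptic.
\end{corollary}

\noindent We do not determine all manifolds with $\Lambda(X)<\infty$, and we
do not know whether Theorem~\ref{thm:bir} holds for all non-projective
K\"ahler manifolds.

\section{Overview of the Main Ideas}
\label{sec:overview}

In both theorems we take a singular holomorphic foliation of codimension one
and multiply the metric by a large number $T$ in the transverse direction.
The volume grows like $T$. If the leaves mix the manifold well enough, then
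$\lambda_1$ decays more slowly than $T^{-1/n}$.

Rescaling along a distribution in order to increase $\lambda_1$ is an idea
from \cite{bb,pol,man}. There the mixing comes from Lie brackets. Here the
form which we add must be closed, so the distribution is integrable and the
mixing has to come from holonomy. For Theorem~\ref{thm:bir} the holonomy is a
group of rotations with a spectral gap. For Theorem~\ref{thm:alb} it is a
Diophantine group of translations of $\CC$.

From now on $X$ is a compact connected complex manifold of dimension
$n\geq2$ with a K\"ahler form $\omega$, and
$d^c=i(\bar\partial-\partial)$. By a \emph{semipositive form} we mean a smooth
closed real $(1,1)$-form $\theta\geq0$ with $\int_X\theta^n>0$. Put
$$\Dl_\theta(f)=n\int_X df\wedge d^cf\wedge\theta^{n-1},$$
and let $\lambda(\theta)$ be the largest number such that
\begin{equation}
\label{eq:poincare}
\lambda(\theta)\,\min_{t\in\RR}\int_X(f-t)^2\,\theta^n\leq\Dl_\theta(f)
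\qquad\mbox{for all } f\in C^\infty(X,\RR).
\end{equation}
If $\theta$ is K\"ahler, then $\Dl_\theta(f)=\int|df|^2\theta^n$ and
$\lambda(\theta)=\lambda_1(\theta)$. The letters $C,c$ denote positive
constants which do not depend on $T$ or on the function being estimated.

Theorem~\ref{thm:bir} follows at once from the next two statements.

\begin{theorem}
\label{thm:smooth}
For every semipositive form $\theta$,
$$\liminf_{\eps\to0^+}\lambda_1(\theta+\eps\omega)\geq\lambda(\theta).$$
\end{theorem}

\begin{theorem}
\label{thm:forms}
If $X$ is projective, there are a manifold $X'$, obtained from $X$ by
blow-ups with smooth centers, and semipositive forms $\theta'_T$ on $X'$,
$T\geq1$, such that $\lambda(\theta'_T)\geq c$ and
$\int_{X'}(\theta'_T)^n\geq cT$.
\end{theorem}

Theorem~\ref{thm:alb} follows from the next statement, applied with
$1/q<\kappa<1/n$, because the metrics in it have volume at least $cT$.

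\begin{theorem}
\label{thm:rate}
Let $X$ have maximal Albanese dimension, and let $1/q(X)<\kappa<1$. For
almost every holomorphic $1$-form $\beta$, the K\"ahler forms
$\omega_T=\omega+\frac{iT}{2}\beta\wedge\bar\beta$ satisfy
$$\lambda_1(\omega_T)\geq \frac{c}{T^{\kappa}\log T}\qquad(T\geq2).$$
\end{theorem}

The singularities of the foliations are handled by two inequalities. The
first is a standard inequality of Hardy type.

\begin{lemma}
\label{lem:hardy}
Let $\vartheta\geq0$ be a smooth closed $(1,1)$-form on a complex
$n$-manifold, and let $R=\vartheta^{n-1}$. If $\phi$ is smooth with
$-L\leq\phi\leq0$, and $u$ is smooth with compact support, then
$$\int u^2e^{\phi/L}\,dd^c\phi\wedge R\leq L\int du\wedge d^cu\wedge R .$$
\end{lemma}

\begin{lemma}
\label{lem:log}
Let $\theta$ be a semipositive form on $X$. There is a constant $C$ with the
following property. If $N\geq2$, if $\omega'$ is a K\"ahler form with
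$N^{-1}\omega\leq\omega'\leq N\omega$, and if $R=(\omega')^{n-1}$, then for
all smooth $f$
$$\int_X f^2\,\omega\wedge R\leq C\int_X f^2\,\theta\wedge R
 +C\log N\int_X df\wedge d^cf\wedge R .$$
\end{lemma}

Theorems~\ref{thm:forms} and~\ref{thm:rate} are proved in
Sections~\ref{sec:forms} and~\ref{sec:rate}, and
Proposition~\ref{prop:tori} in Section~\ref{sec:tori}. The two lemmas and
Theorem~\ref{thm:smooth} are proved in Section~\ref{sec:analysis}, which does
not use the other sections.

\section{Proof of Theorem~\ref{thm:forms}}
\label{sec:forms}

We construct the forms on one rational manifold $Y$, and then transfer them
to an arbitrary birational class by a carefully placed branched covering.

\subsection{A Model Surface}

Let $\HH$ be the hyperbolic plane, and let
$$G=\langle\gamma_1,\dots,\gamma_4\mid
\gamma_1^2=\gamma_2^2=\gamma_3^2=\gamma_4^3=
\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle$$
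be a cocompact Fuchsian group whose quotient is a sphere with cone points of
orders $2,2,2,3$. Consider the pure unit quaternions
$$u_1=\mathbf i,\qquad u_2=\tfrac35\mathbf i+\tfrac45\mathbf j,\qquad
u_3=\tfrac{\sqrt{39}}8\mathbf i+\tfrac58\mathbf k .$$
They act on $\PP^1=S^2$ as rotations of order $2$. The product $u_1u_2u_3$
has real part $-1/2$, so it has order $3$. Hence $\gamma_j\mapsto u_j$
$(j\leq3)$ defines a homomorphism $\rho:G\to SO(3)$ which is injective on
point stabilizers.

The $u_j$ generate a dense subgroup of $SU(2)$. Indeed,
$u_1u_2=-\frac35+\frac45\mathbf k$ is a rotation of infinite order about the
$\mathbf k$-axis, and $u_3$ does not preserve this axis. Bourgain and
Gamburd~\cite{bg} proved that a finite subset of $SU(2)$ which has algebraic
entries and generates a dense subgroup has a spectral gap on $L^2(SU(2))$.
Thus
\begin{equation}
\label{eq:gap}
\min_t\|h-t\|^2\leq C\sum_{j=1}^3\|h\circ\rho(\gamma_j)-h\|^2
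\qquad\mbox{for all } h\in L^2(\PP^1).
\end{equation}

The quotient $(\HH\times\PP^1)/G$ has only isolated quotient singularities.
Let $S$ be its minimal resolution. (Surfaces of this kind appear
in~\cite{rs}.) It fibers over $\HH/G=\PP^1$ with general fiber $\PP^1$, so it
is a projective rational surface.

Let $\omega_\HH$ and $\omega_{\PP}$ be the area forms of curvature $-1$ and
$1$. For $z\in\HH$ let $\delta(z)$ be the distance to the set of elliptic
fixed points of $G$. Fix $r>0$ such that the discs of radius $4r$ about these
points are disjoint.

We modify $\omega_\HH+T\omega_\PP$ near each point of $\HH\times\PP^1$ with
nontrivial stabilizer. In a disc coordinate $z$ and a stereographic
coordinate $w$ centered at such a point, the form equals $dd^c\phi_T$, where
$$\phi_T=\phi_0(z)+T\log(1+|w|^2),\qquad \phi_0(z)=-\log(1-|z|^2).$$
Fix $0<\eps<\log2$ such that the disc $\{\phi_0\leq\eps\}$ has radius less
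than $r$. Fix a smooth convex nondecreasing function $\chi$ which is constant
near $0$ and has $\chi(s)=s$ for $s\geq\eps/2$. The sets $\{\phi_T<\eps\}$
are pairwise disjoint for $T\geq1$. On each of them replace $dd^c\phi_T$ by
$dd^c\chi(\phi_T)$.

The resulting form $\theta_T\geq0$ is $G$-invariant and vanishes near the
points with nontrivial stabilizer. It therefore defines a semipositive form
on $S$. By Stokes' theorem, $\int_S\theta_T^2$ is a constant multiple of $T$.
On the curves $w=\mathrm{const}$ the modified form is
$\chi'\omega_\HH+\chi''d\phi_0\wedge d^c\phi_0\leq C\omega_\HH$. The
determinant of a semipositive matrix is at most the product of its diagonal
entries, so
\begin{equation}
\label{eq:det}
\theta_T^2\leq C\,\omega_\HH\wedge\theta_T\qquad\mbox{on }\HH\times\PP^1 .
\end{equation}

\subsection{The Poincar\'e Inequality on the Model}

\begin{lemma}
\label{lem:model}
$\lambda(\theta_T)\geq c$ for all $T\geq1$.
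\end{lemma}

\begin{proof}
Let $f\in C^\infty(S)$ and $\Dl=\Dl_{\theta_T}(f)$. We regard $f$ as a
$G$-invariant function on $\HH\times\PP^1$. Its values near the points with
nontrivial stabilizer play no role, since $\theta_T$ vanishes there.

\step{1} We first work over $\{\delta\geq2r\}$. The argument is the usual
passage from a group to a fundamental domain, as in~\cite{brooks}. Over the
connected set $\{\delta>r\}$ we have
$$\theta_T^2=2T\,\omega_\HH\wedge\omega_\PP,\qquad
df\wedge d^cf\wedge\theta_T\geq T|d_zf|^2\,\omega_\HH\wedge\omega_\PP .$$
Choose a smooth connected domain $D\Subset\{\delta>r\}$ whose translates
cover $\{\delta\geq2r\}$ and which contains a disc $\Delta$ together with
$\gamma_1\Delta,\gamma_2\Delta,\gamma_3\Delta$. Let $h(w)$ be the mean of
$f(\cdot,w)$ over $D$. The Poincar\'e inequality on $D$ gives
$$\int_{D\times\PP^1}(f-h)^2\,\omega_\HH\wedge\omega_\PP\leq C\Dl/T .$$
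By the invariance of $f$,
$$h(\rho(\gamma_j)w)-h(w)=
\bigl[h(\rho(\gamma_j)w)-f(\gamma_jz,\rho(\gamma_j)w)\bigr]
+\bigl[f(z,w)-h(w)\bigr].$$
Square this and integrate over $\Delta\times\PP^1$. We get
$\|h\circ\rho(\gamma_j)-h\|^2\leq C\Dl/T$. By~\eqref{eq:gap}, after
subtracting a constant from $f$ we have $\|h\|^2\leq C\Dl/T$. Therefore, on
$S$,
\begin{equation}
\label{eq:outer}
\int_{\{\delta\geq2r\}}f^2\,\theta_T^2\leq C\Dl .
\end{equation}

\step{2} Near an elliptic fixed point let $\zeta(z)$ be a cutoff function
which equals $1$ for $\delta\leq2r$ and is supported in $\delta<3r$. Put
$u=\zeta f$. By~\eqref{eq:det} and Lemma~\ref{lem:hardy}, applied to $\phi_0$
minus a constant,
$$\int u^2\theta_T^2\leq C\int du\wedge d^cu\wedge\theta_T
\leq C\Dl+C\int f^2\,d\zeta\wedge d^c\zeta\wedge\theta_T .$$
On the support of $d\zeta$ we have $\delta\geq2r$ and
$d\zeta\wedge d^c\zeta\wedge\theta_T\leq C\theta_T^2$. By~\eqref{eq:outer}
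the right side is at most $C\Dl$. Adding the four cone points
to~\eqref{eq:outer} gives $\int_Sf^2\theta_T^2\leq C\Dl$.
\end{proof}

Let $Y=S\times\PP^{n-2}$ and $\Theta_T=\theta_T+\omega_{FS}$. The measure
$\Theta_T^n$ is a product measure, and $\Dl_{\Theta_T}$ is the sum of the
energies in the two factors. The Poincar\'e inequality holds on a product
with the worse of the two constants. Hence
\begin{equation}
\label{eq:Y}
\lambda(\Theta_T)\geq c,\qquad cT\leq\int_Y\Theta_T^n\leq CT .
\end{equation}

\subsection{Construction of a Branched Covering}
\label{sec:cover}

We want a covering of $Y$ whose sheets are joined by paths in the $\HH$
direction, since this direction is not stretched.

Choose a finite morphism $\pi:X\to\PP^n$, of degree $d$. It is unramified
over $\CC^n\setminus B$ for some hypersurface $B$. By Bertini's theorem the
preimage of a general line $\ell$ is irreducible, so
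$\pi^{-1}(\ell\cap\CC^n\setminus B)$ is connected. Choose affine coordinates
in which $\ell$ is the first axis and $0\notin B$. There are smooth loops
$\sigma_1,\dots,\sigma_d:[0,1]\to(\CC\times\{0\})\setminus B$ based at $0$
whose lifts join one point of $\pi^{-1}(0)$ to all $d$ points of this fiber.

Since $Y$ is rational, there is a birational map $\Psi:Y\dashrightarrow\CC^n$.
Choose a point of $Y$ over $\{\delta>r\}$ at which $\Psi$ is biregular. Take
coordinates $y=(z,w')$ centered there, where $z$ is a coordinate on $\HH$ and
$w'$ are coordinates on $\PP^1\times\PP^{n-2}$. After composing $\Psi$ with
an affine map we have $\Psi(0)=0$ and $d\Psi_0=I$.

As $k\to\infty$, $k\Psi(\xi/k)\to\xi$ uniformly on compact sets. Fix a large
$k$, and then a small ball $O$ about $y=0$. For $y\in O$ the loops
$$\sigma_{j,y}(s)=y+\sigma_j(s)/k$$
are mapped by $k\Psi$ to loops close to $\sigma_j$. These avoid $B$, and
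their lifts still join one point of the fiber to all the others. Along
$\sigma_{j,y}$ only the coordinate $z$ varies.

By Hironaka's theorem~\cite{hir}, finitely many blow-ups with smooth centers
over the indeterminacy locus turn $(k\Psi)^{-1}\circ\pi$ into a morphism
$p:X'\to Y$ of degree $d$. They do not affect the $d$ sheets over a
neighborhood of the loops. We set $\theta'_T=p^*\Theta_T$. By~\eqref{eq:Y},
$\int_{X'}(\theta_T')^n\geq cT$.

\subsection{The Poincar\'e Inequality on the Covering}

Let $f\in C^\infty(X')$ and $\Dl=\Dl_{\theta'_T}(f)$. Outside a hypersurface
$Z\subset Y$ the map $p$ is a covering with $d$ sheets, and $f$ has local
branches $f_1,\dots,f_d$. Define on $Y\setminus Z$
$$m=\frac1d\sum_i f_i,\qquad h=\Bigl(\frac1d\sum_i(f_i-m)^2\Bigr)^{1/2}.$$
For every $t\in\RR$,
\begin{equation}
\label{eq:split}
\int_{X'}(f-t)^2(\theta_T')^n=d\int_Y\bigl((m-t)^2+h^2\bigr)\Theta_T^n .
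\end{equation}

The functions $m,h$ are bounded and locally Lipschitz. By the
Cauchy--Schwarz inequality their energies $\Dl_{\Theta_T}$ are at most
$\Dl/d$. Inequality~\eqref{eq:poincare} applies to them. Indeed, $Z$ has zero
capacity, so there are cutoff functions which vanish near $Z$, tend to $1$
off $Z$, and have energy tending to zero. One multiplies by these and
smooths. By~\eqref{eq:Y} there are constants $t,t'$ with
\begin{equation}
\label{eq:mh}
\int_Y\bigl((m-t)^2+(h-t')^2\bigr)\Theta_T^n\leq C\Dl .
\end{equation}

It remains to bound $t'$. Integration along the lifted loops gives
$$h(y)^2\leq C\sum_{j}\int_0^1\sum_i|d_zf_i|^2\bigl(\sigma_{j,y}(s)\bigr)\,ds
\qquad(y\in O\setminus Z).$$
In our coordinate chart $\Theta_T^n$ is comparable to $T\,dy$, where $dy$ is
Lebesgue measure, and
$df_i\wedge d^cf_i\wedge\Theta_T^{n-1}\geq cT|d_zf_i|^2dy$. Each map
$y\mapsto\sigma_{j,y}(s)$ is a translation. Integrating over $O$, we obtain
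$\int_Oh^2\Theta_T^n\leq C\Dl$.

Since $\int_O\Theta_T^n\geq c\int_Y\Theta_T^n$, this and~\eqref{eq:mh} give
$(t')^2\int_Y\Theta_T^n\leq C\Dl$. So the right side of~\eqref{eq:split} is
at most $C\Dl$. This proves $\lambda(\theta_T')\geq c$ and
Theorem~\ref{thm:forms}.

\section{Proof of Theorem~\ref{thm:rate}}
\label{sec:rate}

Let $a:X\to A=V/\Gamma$ be the Albanese map. Thus $\dim_\CC V=q$, and
holomorphic $1$-forms on $X$ are the elements of $V^*$. Fix a Hermitian norm
on $V$. The covering $\tilde X=X\times_AV$ is connected, because
$H_1(X,\ZZ)\to\Gamma$ is onto. The lifted map $\tilde a:\tilde X\to V$ is
proper.

\subsection{Choice of the Form}

Put $\sigma=\kappa/(1-\kappa)$, so that $\sigma>1/(q-1)$. Let $\Gamma^*$ be
the lattice of real linear forms on $V$ which are integral on $\Gamma$.
Almost every $\beta\in V^*$ has the following two properties.
\begin{itemize}
\item[(i)] $\beta$ is injective on $\Gamma$.
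\item[(ii)] $\|k|_{\ker\beta}\|\geq c\|k\|^{-\sigma}$ for all
$k\in\Gamma^*\setminus\{0\}$.
\end{itemize}
The first is clear. For the second write $k=\mathrm{Re}\,k'$ with
$k'\in V^*$. Then $\|k|_{\ker\beta}\|=\mathrm{dist}(k',\CC\beta)$. The set of
$[\beta]\in\PP^{q-1}$ where this is less than $\|k\|^{-\sigma}$ has measure
$O(\|k\|^{-(1+\sigma)(2q-2)})$. The exponent exceeds the rank $2q$ of
$\Gamma^*$, so the Borel--Cantelli lemma applies.

Fix such a $\beta$, and let $g=\beta\circ\tilde a:\tilde X\to\CC$, so that
$dg=\beta$. The function $g$ is locally constant on its critical set. Hence a
loop in the zero set of $\beta$ in $X$ has zero period, and by (i) it is
trivial in $\Gamma$. Each connected component of the zero set therefore lifts
to a compact analytic subset of $\tilde X$, which $\tilde a$ maps to a point.

Since $a$ is generically finite, it contracts only finitely many prime
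divisors. So there is a finite set $P\subset A$ which contains the images of
all zeros of $\beta$ and of all prime divisors that are contracted to points.
Let $\tilde P\subset V$ be its preimage, and put
$$\tilde X^\circ=\tilde X\setminus\tilde a^{-1}(\tilde P),\qquad
L_v=g^{-1}(v)\cap\tilde X^\circ\quad(v\in\CC).$$
The function $g$ is a submersion on $\tilde X^\circ$.

\subsection{The Leaves are Connected}

Connectedness of the full fibers of $g$ is a case of Simpson's Lefschetz
theorem~\cite{sim} when $X$ is projective. We need connectedness after the
singular set has been removed, and we give a direct proof.

\begin{lemma}
\label{lem:leaves}
For every $v\in\CC$ the manifold $L_v$ is nonempty and connected.
\end{lemma}

\begin{proof}
Let $\tilde X\to M\to V$ be the Stein factorization of $\tilde a$. The space
$M$ is connected and of pure dimension $n$, and $\Gamma$ acts on it
cocompactly. We give $M$ a $\Gamma$-invariant distance. We keep the names
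$\tilde a$ and $g$ for the induced maps on $M$. The map $g$ is open, and the
preimage in $\tilde X$ of a connected subset of $M$ is connected.

\step{1} \emph{Every $y\in M$ has a bounded neighborhood whose intersection
with each fiber of $g$ is connected or empty.} We call such a neighborhood
good.

We may assume $g(y)=0$. Let $h=|\tilde a-\tilde a(y)|$ on $\tilde X$. For
small $\eps_0$ the set $\{0<h<\eps_0\}$ lies in $\tilde X^\circ$. By Sard's
theorem choose $\eps<\eps_0$ which is a regular value of $h$ on $\tilde X$
and on $L_0$. Then $N=\{h\leq\eps\}$ is a compact manifold with boundary, and
$g|_{\partial N}$ is a submersion over a small disc $\Delta$ about $0$. All
critical points of $g$ in $N$ lie in $g^{-1}(0)$.

Let $N'$ be the component of $N\cap g^{-1}(\Delta)$ which contains the
preimage of $y$. By Ehresmann's theorem $N'$ is a fiber bundle over
$\Delta\setminus\{0\}$. A complex hypersurface does not separate, so the
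total space of this bundle is connected. Hence the monodromy acts
transitively on the components of a fiber.

Since $n\geq2$, the point $y$ is not isolated in $g^{-1}(0)\subset M$. Thus
$N'\cap g^{-1}(0)$ contains an interior regular point of $g$. A local section
of $g$ through this point shows that the monodromy fixes a component. So the
fibers over $\Delta\setminus\{0\}$ are connected. The fiber over $0$ is then
connected too, because $g:N'\to\Delta$ is proper and open. The image of $N'$
in $M$ is a good neighborhood.

\step{2} \emph{The fibers of $g:M\to\CC$ are nonempty and connected.}

By cocompactness there are $r,\varrho>0$ such that every ball $B(y,2r)$ lies
in a good neighborhood, and $g(B(y,r))$ contains the disc of radius $\varrho$
about $g(y)$. Let $[y]$ be the component of $y$ in its fiber. For
$|s|<\varrho$ define
$$\tau_s[y]=[y'],\qquad\mbox{where } y'\in B(y,r),\quad g(y')=g(y)+s .$$
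Two points of $B(y,2r)$ with the same value of $g$ lie in the same component.
It follows that $[y']$ does not depend on the choice of $y'$, and that it is
locally constant as $y$ moves in its fiber. So $\tau_s$ is well defined. For
the same reason $\tau_0=\mathrm{id}$ and $\tau_s\tau_{s'}=\tau_{s+s'}$ when
$|s|,|s'|<\varrho/2$.

The formula $\tau_s=(\tau_{s/j})^j$, with $j$ large, extends $\tau$ to an
action of $\CC$ on the set of all components of all fibers. The union of the
components in one orbit is open in $M$, so the action is transitive. Since
$g(\tau_s[y])=g(y)+s$, there is exactly one component over each point of
$\CC$.

\step{3} \emph{There are $R_1,R_2$ with the following properties.}
\begin{itemize}
\item[(a)] For each $\xi\in V$ there is $y\in M$ with $g(y)=\beta(\xi)$ and
$|\tilde a(y)-\xi|\leq R_1$.
\item[(b)] If $g(y)=g(y')$ and $|\tilde a(y)-\tilde a(y')|\leq2R_1+1$, then
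$y,y'$ lie in a connected subset of their fiber whose image in $V$ has
diameter at most $R_2$.
\end{itemize}
Property (a) holds because $g$ is onto and open and $A$ is compact. For (b),
Step~2 gives a chain of good neighborhoods $U_1,\dots,U_l$ with
$y\in\operatorname{int}U_1$, $y'\in\operatorname{int}U_l$ and
$g(y)\in g(\operatorname{int}U_i\cap\operatorname{int}U_{i+1})$. These
conditions are open in the pair $(y,y')$, so the same chain serves nearby
pairs. The pairs in (b) form a compact set modulo $\Gamma$, and (b) follows.

\step{4} Fix $v$. By (i) the affine hyperplane $H=\beta^{-1}(v)$ contains
only finitely many points of $\tilde P$. Let them lie in a closed ball of
radius $R_0$ in $H$. Call a point of $H$ \emph{far} if it lies outside the
concentric closed ball of radius $R_0+R_1+R_2$, and use the same word for its
preimages. By (a), $L_v$ has far points.

The far points of $H\cong\CC^{q-1}$ form a connected set. So the images of
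two far points of $L_v$ are joined by a sequence of far points with steps of
length at most $1$. Apply (a) to the intermediate points and (b) to
consecutive pairs. The resulting connected sets avoid
$\tilde a^{-1}(\tilde P)$. Hence all far points of $L_v$ lie in one component
of $L_v$.

The closure of any other component would be a compact irreducible
hypersurface in $\tilde X$. It would be mapped to a point of $V$, and this
point would lie in $\tilde P$ by the definition of $P$. This is impossible,
since $L_v\subset\tilde X^\circ$.
\end{proof}

\subsection{Estimation of $\lambda_1$}

Let $f\in C^\infty(X)$. We also regard $f$ as a function on $\tilde X$. Let
$b=\tr_\omega(\frac i2\beta\wedge\bar\beta)$, and let $d_Lf$ be the
restriction of $df$ to $\ker\beta\subset TX$. Then
$\omega_T^n=(1+Tb)\,\omega^n$ and
$$\El:=\frac1T\,\Dl_{\omega_T}(f)
=\int_X\Bigl(b\,|d_Lf|^2+\frac1T|df|^2\Bigr)\omega^n ,$$
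where the norms are taken with respect to $\omega$.

\step{1} \emph{Averages along the leaves.} A \emph{box} is an open set
$Q\Subset\tilde X^\circ$ with a diffeomorphism $Q\cong B\times\Delta_Q$ under
which $g$ becomes the second projection. Here $B$ is a ball in $\RR^{2n-2}$,
$\Delta_Q\subset\CC$ is a disc, and the diffeomorphism extends to a
neighborhood of $\bar Q$. Let $f_Q(v)$ be the mean of $f$ over
$B\times\{v\}$. Since $b\geq c$ on $Q$, the Poincar\'e inequality on $B$ and
differentiation under the integral sign give
\begin{equation}
\label{eq:box}
\int_Q(f-f_Q\circ g)^2\leq C\El,\qquad
\int_{\Delta_Q}|df_Q|^2\leq CT\El .
\end{equation}
For two boxes $Q,Q'$ and a compact set $K\subset\Delta_Q\cap\Delta_{Q'}$ we
claim that
\begin{equation}
\label{eq:two}
\int_K(f_Q-f_{Q'})^2\leq C\El ,
\end{equation}
where $C$ depends on $Q,Q',K$. Let $v\in K$. By Lemma~\ref{lem:leaves} there
is a chain of boxes from $Q$ to $Q'$ in which consecutive boxes share a point
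of $L_v$. Apply the first inequality of~\eqref{eq:box} on the overlaps. This
gives~\eqref{eq:two} on a small disc about $v$. Finitely many such discs
cover $K$, which proves the claim. We also have
$f_{\gamma Q}(v+\beta(\gamma))=f_Q(v)$ for $\gamma\in\Gamma$.

\step{2} \emph{Transfer to the torus.} Cover $A$ by finitely many small balls
$O_i$, with lifts $\tilde O_i\subset V$ and boxes $Q_i$ such that
$\beta(\tilde O_i)\Subset\Delta_{Q_i}$. This is possible because no $L_v$ is
empty. Let $F_i=f_{Q_i}\circ\beta$, regarded as a function on $O_i$.
By~\eqref{eq:two}, applied to finitely many pairs $Q_i,\gamma Q_j$,
$$\int_{O_i\cap O_j}(F_i-F_j)^2\leq C\El .$$
Let $F=\sum\zeta_iF_i$, where $(\zeta_i)$ is a partition of unity subordinate
to the cover. On $O_j$ we have
$dF=\sum_i\zeta_i\,dF_i+\sum_i(F_i-F_j)\,d\zeta_i$. Each $dF_i$ vanishes on
the hyperplane $\ker\beta\subset V$. With~\eqref{eq:box} this gives
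$$\int_{O_j}(F-F_j)^2\leq C\El,\qquad
\int_A\Bigl(\bigl\|dF|_{\ker\beta}\bigr\|^2+\frac1T\|dF\|^2\Bigr)\leq C\El .$$

\step{3} \emph{Fourier series.} For $k\in\Gamma^*\setminus\{0\}$, property
(ii) gives
$$\|k|_{\ker\beta}\|^2+\frac{\|k\|^2}{T}\geq cT^{-\kappa}.$$
Indeed, use the first term if $\|k\|^2\leq T^{1-\kappa}$, and the second term
otherwise. Subtract from $f$ the mean of $F$. By Parseval's identity
$\int_AF^2\leq CT^\kappa\El$, and hence
$\int_{O_i}F_i^2\leq CT^\kappa\El$ for all $i$.

Every $v\in\CC$ lies in $\beta(\tilde O_i+\gamma)$ for some $i$ and $\gamma$.
The integral of $f_{\gamma Q_i}^2$ over a small disc about $v$ is then at
most $CT^\kappa\El$. By~\eqref{eq:two} and~\eqref{eq:box}, the same bound
holds for the integral of $f^2$ near any given point of $L_v$. Since
$\omega_T^n\leq CT\omega^n$, we conclude that for every compact
$K\subset X\setminus a^{-1}(P)$
\begin{equation}
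\label{eq:K}
\int_Kf^2\,\omega_T^n\leq C_K\,T^\kappa\,\Dl_{\omega_T}(f).
\end{equation}

\step{4} \emph{The singular set.} Let $\theta$ be the pullback by $a$ of a
flat K\"ahler form on $A$. It is a semipositive form, since $a$ is
generically finite. Let $\zeta$ be a cutoff function on $A$ which equals $1$
near $P$ and is supported in disjoint small balls about the points of $P$.
Put $u=(\zeta\circ a)f$ and $R=\omega_T^{n-1}$.

Over these balls $\theta$ has a fixed bounded smooth potential. By
Lemma~\ref{lem:hardy}, $\int u^2\theta\wedge R\leq C\Dl_{\omega_T}(u)$. Since
$\beta\wedge\bar\beta$ has rank at most one,
$\omega_T^n\leq2\,\omega\wedge R$. Lemma~\ref{lem:log}, with $N=CT$, now
gives
$$\int_Xu^2\,\omega_T^n\leq C\log T\cdot\Dl_{\omega_T}(u)
\leq C\log T\Bigl(\Dl_{\omega_T}(f)+\int_Kf^2\,\omega_T^n\Bigr),$$
where $K$ is the closure of $\{\zeta\circ a\neq1\}$. In the last inequality
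we used $\omega_T\geq\omega$ to bound the gradient of the cutoff. Together
with~\eqref{eq:K} this yields
$$\int_Xf^2\,\omega_T^n\leq C\,T^\kappa\log T\cdot\Dl_{\omega_T}(f),$$
and Theorem~\ref{thm:rate} is proved.

\section{Proof of Proposition~\ref{prop:tori}}
\label{sec:tori}

We take test functions from a holomorphic vector bundle. Vector bundles were
used to bound $\lambda_1$ in~\cite{agl}, through maps to Grassmannians. Here
we use the absolute value of the evaluation map.

\step{1} Write $\omega=\omega_0+dd^c\phi$ with $\omega_0$ translation
invariant. Pull back $\omega_0$ and the complex structure by a real linear
map close to the identity, keeping the lattice and $\phi$. In this way we can
make $[\omega_0]$ rational by an arbitrarily small change of the metric. So
we assume that $[\omega_0]$ is rational.

Let $t>0$ be rational with $t^n\Vol(X)\geq2$. Choose an integer $k$ such that
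$k^2t[\omega_0]$ is integral, and a Hermitian holomorphic line bundle with
Chern form $k^2t\omega_0$. Let $E$ be its direct image under multiplication
by $k$. Then $E$ has rank $r=k^{2n}$, and $h^0(E)=rt^n\Vol(X)\geq2r$. Its
curvature is $-2\pi i\,t\omega_0\otimes\mathrm{Id}$. A conformal change of
the Hermitian metric makes the curvature $-2\pi i\,t\omega\otimes\mathrm{Id}$.
By the Bochner formula every holomorphic section then satisfies
$\int|\nabla s|^2=2\pi nt\int|s|^2$. From here on we integrate with respect
to the normalized volume.

\step{2} Take $N=2r$ orthonormal holomorphic sections. Let
$\Phi(x):\CC^N\to E_x$ be the evaluation map, and let
$H=(\Phi^*\Phi)^{1/2}$. For the Hilbert--Schmidt norm, Araki and
Yamagami~\cite{ay} proved $\||\Phi_1|-|\Phi_2|\|\leq\sqrt2\,\|\Phi_1-\Phi_2\|$,
where $|\Phi|=(\Phi^*\Phi)^{1/2}$. Using parallel transport, we see that $H$
is Lipschitz and that
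$$\int\|dH\|^2\leq2\int\|\nabla\Phi\|^2=4\pi ntN .$$
We have $\int H^2=I$, so the mean $\bar H$ satisfies $0\leq\bar H\leq I$.
Since $H(x)$ has rank at most $r$,
$$\|\bar H\|^2\leq\tr\bar H\leq\sqrt r\int\|H\|\leq\sqrt{rN}=N/\sqrt2 .$$
The variational principle, applied to the entries of $H-\bar H$, gives
$\lambda_1(1-2^{-1/2})\leq4\pi nt$. Hence $\lambda_1\leq14\pi nt$. Letting
$t$ decrease to $(2/\Vol(X))^{1/n}$ finishes the proof.

\section{Poincar\'e Inequalities for Semipositive Forms}
\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:hardy}}

By Stokes' theorem the left side equals
$$-\int e^{\phi/L}\Bigl(2u\,du\wedge d^c\phi
+\frac{u^2}{L}\,d\phi\wedge d^c\phi\Bigr)\wedge R .$$
The pairing $du\wedge d^c\phi\wedge R$ is symmetric and semipositive.
Completing the square bounds this expression by
$L\int e^{\phi/L}du\wedge d^cu\wedge R$, and $e^{\phi/L}\leq1$.

\subsection{Proof of Lemma~\ref{lem:log}}

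Demailly and P\u aun~\cite[Theorem~0.5]{dp} proved that on a compact K\"ahler
manifold a nef class of positive volume contains a K\"ahler current which is
smooth outside an analytic set and has logarithmic poles along it. So there
are $\delta>0$ and a quasi-plurisubharmonic function $\psi\leq0$ with
$\theta+dd^c\psi\geq\delta\omega$, which is smooth outside a proper analytic
subset and tends to $-\infty$ along it. A small positive power of $e^{-\psi}$
is integrable. Hence the set $E_L=\{\psi<-L\}$ has $\omega$-volume at most
$Ce^{-cL}$.

Fix a smooth convex function $\chi$ which is constant on $(-\infty,-2]$ and
has $\chi(s)=s$ for $s\geq-1$. Then $\phi=L\chi(\psi/L)$ is smooth and
$-2L\leq\phi\leq0$. Since $0\leq\chi'\leq1$, we have
$dd^c\phi+\theta\geq\delta\chi'(\psi/L)\,\omega$. Lemma~\ref{lem:hardy} gives
\begin{equation}
\label{eq:large}
\frac\delta e\int_{X\setminus E_L}f^2\,\omega\wedge R\leq
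\int_Xf^2\,\theta\wedge R+2L\int_Xdf\wedge d^cf\wedge R .
\end{equation}

We discard $E_L$ by combining a Sobolev inequality with H\"older's
inequality, as Mangoubi~\cite{man} does near the singular set of a
distribution. The embedding $W^{1,2}\subset L^{2n/(n-1)}$ for the fixed
metric $\omega$ gives
$$\int_{E_L}f^2\,\omega^n\leq Ce^{-cL/n}\int_X(f^2+|df|^2)\,\omega^n .$$
Comparing $\omega$ with $\omega'$ on both sides, we get
\begin{equation}
\label{eq:small}
\int_{E_L}f^2\,\omega\wedge R\leq CN^{2n-2}e^{-cL/n}
\int_X\bigl(f^2\omega+df\wedge d^cf\bigr)\wedge R .
\end{equation}
Take $L=C_1\log N$, with $C_1$ so large that the factor in front of the last
integral is at most $1/2$ for all $N\geq2$. Add~\eqref{eq:small} to
$e/\delta$ times~\eqref{eq:large}, and absorb
$\frac12\int_Xf^2\omega\wedge R$ into the left side. The lemma follows.

\subsection{Proof of Theorem~\ref{thm:smooth}}

We may assume $\lambda(\theta)>0$. Put $\omega_\eps=\theta+\eps\omega$. Then
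$\omega_\eps^n-\theta^n\leq n\eps\,\omega\wedge\omega_\eps^{n-1}$. For small
$\eps$, Lemma~\ref{lem:log} with $N=1/\eps$ gives
$$\int_Xf^2(\omega_\eps^n-\theta^n)\leq
\tau\Bigl(\int_Xf^2\,\omega_\eps^n+\Dl_{\omega_\eps}(f)\Bigr),
\qquad\tau=C\eps\log(1/\eps),$$
for all smooth $f$. Subtract from $f$ its mean with respect to $\theta^n$.
Then $\lambda(\theta)\int f^2\theta^n\leq\Dl_\theta(f)\leq
\Dl_{\omega_\eps}(f)$, and so
$$(1-\tau)\int_Xf^2\,\omega_\eps^n\leq
\bigl(\lambda(\theta)^{-1}+\tau\bigr)\Dl_{\omega_\eps}(f).$$
Hence $\lambda_1(\omega_\eps)\geq(1-\tau)/(\lambda(\theta)^{-1}+\tau)$. The
right side tends to $\lambda(\theta)$ as $\eps\to0$.

\begin{thebibliography}{99}

\bibitem{ay} H.~Araki and S.~Yamagami, \emph{An inequality for
Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981).

\bibitem{agl} C.~Arezzo, A.~Ghigi and A.~Loi, \emph{Stable bundles and the
first eigenvalue of the Laplacian}, J. Geom. Anal. \textbf{17} (2007).

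\bibitem{bb} L.~B\'erard-Bergery and J.-P.~Bourguignon, \emph{Laplacians and
Riemannian submersions with totally geodesic fibres}, Illinois J. Math.
\textbf{26} (1982).

\bibitem{berger} M.~Berger, \emph{Sur les premi\`eres valeurs propres des
vari\'et\'es riemanniennes}, Compositio Math. \textbf{26} (1973).

\bibitem{bg} J.~Bourgain and A.~Gamburd, \emph{A spectral gap theorem in
$SU(d)$}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem{bly} J.-P.~Bourguignon, P.~Li and S.-T.~Yau, \emph{Upper bound for
the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv.
\textbf{69} (1994).

\bibitem{brooks} R.~Brooks, \emph{The spectral geometry of a tower of
coverings}, J. Differential Geom. \textbf{23} (1986).

\bibitem{buh} L.~Buhovsky, \emph{Unboundedness of the first eigenvalue of the
Laplacian in the symplectic category}, J. Topol. Anal. \textbf{5} (2013).

\bibitem{cd} B.~Colbois and J.~Dodziuk, \emph{Riemannian metrics with large
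$\lambda_1$}, Proc. Amer. Math. Soc. \textbf{122} (1994).

\bibitem{dp} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization
of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math.
\textbf{159} (2004).

\bibitem{hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques
de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris \textbf{270}
(1970).

\bibitem{hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero}, Ann. of Math. \textbf{79}
(1964).

\bibitem{kok} G.~Kokarev, \emph{Bounds for Laplace eigenvalues of K\"ahler
metrics}, Adv. Math. \textbf{365} (2020).

\bibitem{man} D.~Mangoubi, \emph{Spectral flexibility of symplectic manifolds
$T^2\times M$}, Math. Ann. \textbf{341} (2008).

\bibitem{med} V.~Medvedev, \emph{On the K\"ahler spectrum}, arXiv:2612.37638.

\bibitem{nar} K.~Narita, \emph{Deformation of K\"ahler metrics and an
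eigenvalue problem for the Laplacian on a compact K\"ahler manifold},
Manuscripta Math. \textbf{175} (2024).

\bibitem{pol} L.~Polterovich, \emph{Symplectic aspects of the first
eigenvalue}, J. Reine Angew. Math. \textbf{502} (1998).

\bibitem{rs} Y.~Rollin and M.~Singer, \emph{Non-minimal scalar-flat K\"ahler
surfaces and parabolic stability}, Invent. Math. \textbf{162} (2005).

\bibitem{sim} C.~Simpson, \emph{Lefschetz theorems for the integral leaves of
a holomorphic one-form}, Compositio Math. \textbf{87} (1993).

\bibitem{yy} P.~Yang and S.-T.~Yau, \emph{Eigenvalues of the Laplacian of
compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup.
Pisa \textbf{7} (1980).

\end{thebibliography}

\end{document}
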